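\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\let\Pr\relax
\DeclareMathOperator\Pr{\mathbb{P}}
\DeclareMathOperator\Qr{\mathbb{Q}}
\DeclareMathOperator\E{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Optimal Response Time Tails for Single-Server Scheduling with Markovian Input and Known or Unknown Job Sizes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

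\begin{document}
\maketitle

\begin{abstract}
We study how to schedule a single-server queue with light-tailed job sizes so that long response times are as unlikely as possible. The best decay rate $\gamma$ of the response time tail is classical, but the best constant in front of $e^{-\gamma t}$ has been known only for Poisson arrivals and independent sizes. We determine this constant for input driven by a finite Markov chain, which includes the GI/GI/1 queue as well as bursty arrivals with correlated sizes. One boost policy attains it for known, partially known and unknown sizes, with or without preemption. The converse comes from a non-asymptotic inequality, and holds even for schedulers that see all future arrivals. For known sizes we also compute the best tail-competitive ratio in the sense of Boxma and Zwart. It is always larger than one, so no policy is strongly tail-optimal in their pointwise sense. For the M/M/1 queue at load $1/2$ the best ratio is $2\sqrt e$.
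\end{abstract}

\section{Introduction}

In this paper we consider a server of unit speed that receives a stationary stream of jobs. A scheduling policy $\pi$ decides which job to work on, and the response time $T^\pi$ of a job is the time from its arrival to its completion. Our objective is to make $\Pr(T^\pi>t)$ small for large $t$. With light-tailed sizes, first-come first-served (FCFS) has a tail of order $e^{-\gamma t}$, and the rate $\gamma$ cannot be improved. What remains is the constant in front of the exponential, and here the scheduler faces a tradeoff. Letting a short job overtake a long one helps the short job more than it hurts the long one, but too much overtaking destroys the decay rate. We resolve this tradeoff when interarrival times and sizes are modulated by a Markov chain.

\subsection{Contributions}

\begin{enumerate}
\item We prove a lower bound on the exponential moments of the response time under every policy, Theorem~\ref{thm:lower}, and we find the exact tail of a boost policy, Theorem~\ref{thm:upper}. The two match, which gives the optimal tail constant $C_\star$ for Markovian input, Corollary~\ref{cor:optimal}. To our knowledge this is new already for the GI/GI/1 queue with known sizes.

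\item The same proof covers partial size information and any closed set of allowed preemption points. In particular, nonpreemptive $\gamma$-Boost with job types is optimal among all nonpreemptive policies that see types instead of sizes. \cite{YS24} left this open for the M/G/1 queue, and \cite{CVH26} list it as unproved.

\item For known sizes we find the exact asymptotics $C_\dagger e^{-\gamma t}$ of the smallest probability of missing one given deadline $t$, Theorem~\ref{thm:deadline}. We deduce that the best tail-competitive ratio is $C_\star/C_\dagger>1$, Corollary~\ref{cor:ratio}. Thus the question of \cite{BZ07} and \cite{WZ12}, whether some policy is asymptotically at least as good as every other one at all large $t$, has a negative answer.
\end{enumerate}

\subsection{Motivation}

Service level objectives are usually stated through high quantiles of the response time. Real traffic is rarely Poisson: requests come in bursts, and the mix of short and long requests changes over time. For instance, \cite{Li26} apply boost policies to language model serving and report that the best choice of scheduler is sensitive to the burstiness of the arrivals. One may therefore expect that an optimal scheduler has to track the state of the traffic. Our results show that for the tail constant it does not. The arrival process enters the optimal policy only through the number $\gamma$.

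\subsection{Related Work}

The optimality of the decay rate of FCFS follows from \cite{SR01}. \cite{BZ07} defined weak and strong tail optimality by comparing tails pointwise, and \cite{WZ12}, working in the GI/GI/1 queue, conjectured that FCFS is strongly tail-optimal for light-tailed sizes. \cite{Nudge21} disproved this with the Nudge policy, which was refined by \cite{VH22} and \cite{CVH24,CVH26}.

The closest works are \cite{YS24} and \cite{HYS25}. The first introduces $\gamma$-Boost and proves that it minimizes the tail constant in the M/G/1 queue with known sizes, by viewing each busy period as a batch scheduling problem. For job types it proves optimality only among boost policies, because conditioning on a busy period makes the sizes dependent. The second treats unknown sizes in the M/G/1 queue, using a Gittins policy with a negative discount rate. Our Algorithm~\ref{alg:boost} is a common form of these policies, so the idea of the policy is theirs, and for Poisson arrivals Corollary~\ref{cor:optimal} overlaps with their results. For several servers, \cite{YHAS25} treat light tails in heavy traffic and \cite{LHS26} treat heavy tails. All of these optimality results for tail constants assume Poisson arrivals and independent sizes.

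Several of our tools are borrowed. Charging a cost to each infinitesimal piece of a job is an exponential version of the mean busy time relaxation of \cite{Goemans97}, and Lemma~\ref{lem:job} is a form of the prevailing charge argument of \cite{Weber92}. Tilting a Markov chain by a Perron--Frobenius eigenvector goes back to \cite{Miller61}, and the martingale that we use is the time-reversed analogue of Lemma 1 in \cite{Moulos20}. Identity~\eqref{eqn:shift} is a version of the time change formula of \cite{BS09}. Postponing the largest job when a deadline is threatened is the rule of \cite{Moore68}, and for independent input the asymptotics of the peak workload in a busy period are due to \cite{Iglehart72}.

\section{Problem Formulation}

\subsection{Markovian Input}\label{sec:input}

The input is a stationary sequence $\xi_n=(J_n,A_n,L_n,S_n)$, $n\in\mathbb Z$. Here $(J_n)$ is an irreducible Markov chain on a finite set, with stationary distribution $p$. The time between arrivals $n-1$ and $n$ is $A_n\ge0$, so job $n$ arrives at time $a_n$, where $a_0=0$ and $a_n-a_{n-1}=A_n$. It has a label $L_n$ in a standard Borel space, and a size $S_n>0$. Given $(\xi_m)_{m<n}$, the law of $(J_n,A_n,L_n)$ depends only on $J_{n-1}$. Given this triple as well, $S_n$ has a law $F_{L_n}$ that depends only on the label. We write $\E_j$ for expectation given $J_0=j$.

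The label is what the scheduler learns about a job on arrival. The case $L_n=S_n$ is that of \emph{known sizes}, and then the joint law of $(J_n,A_n,S_n)$ given $J_{n-1}$ is arbitrary. A constant label means that sizes are independent and unknown. The model contains the GI/GI/1 queue and Markov-modulated Poisson arrivals, and it allows simultaneous arrivals.

Let $X_n=S_n-A_n$, and define $Z_n$ for $n\in\mathbb Z$ by $Z_0=0$ and $Z_n-Z_{n-1}=X_n$. Let $r(\theta)$ be the spectral radius of the matrix
\[
P_\theta(i,j)=\E_i[e^{\theta X_1};\,J_1=j].
\]
Throughout the paper we make the usual Cram\'er--Lundberg assumptions:
\begin{enumerate}
\item[(A1)] $\E S_0<\E A_0<\infty$;
\item[(A2)] $r(\gamma)=1$ for some $\gamma>0$, and $\E e^{\gamma'S_0}<\infty$ for some $\gamma'>\gamma$;
\item[(A3)] for every $j$, the increment of $Z$ between two successive visits of $J$ to $j$ is non-arithmetic.
\end{enumerate}
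The workload just after arrival $n$, for a server that never idles when work is present, is
\begin{equation}\label{eqn:lindley}
W_n=\sup_{k\le n}\,(S_k+Z_n-Z_k)=\max(W_{n-1}+X_n,\,S_n).
\end{equation}
This is also the response time of job $n$ under FCFS. Job $n$ starts a \emph{busy period} if $W_{n-1}\le A_n$. By (A1) every busy period contains finitely many jobs.

\subsection{Scheduling Policies}

The \emph{age} of a job is the amount of service that it has received. Jobs can be served after they arrive, at rates whose sum is at most one. We fix a closed set $\calK\subseteq[0,\infty)$ with $0\in\calK$, the ages at which preemption is allowed. An unfinished job whose age is outside $\calK$ must be served at rate one. Thus $\calK=\{0\}$ is nonpreemptive service, and $\calK=[0,\infty)$ is unrestricted preemption.

Let $\tau_n(x)$ be the first time at which job $n$ has age $x$, for $0<x\le S_n$. We call a function $\tau:(0,\infty)\to(-\infty,\infty]$ \emph{feasible} if $\tau(x)-x$ is nondecreasing, left-continuous, and constant on each component of $(0,\infty)\setminus\calK$.

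\begin{definition}\label{def:policy}
A \emph{policy} is a possibly randomized schedule such that:
\begin{enumerate}
\item[(i)] the sequence $(\xi_n,\tau_n-a_n)_{n\in\mathbb Z}$ is stationary;
\item[(ii)] $\tau_n$ is the restriction to $(0,S_n]$ of a feasible function that is determined by the independent randomization and the input variables other than $S_n$.
\end{enumerate}
Its response time is $T^\pi=\tau_0(S_0)$.
\end{definition}

Condition (ii) says that, beyond the label, the scheduler learns about $S_n$ only by serving job $n$. The feasible function describes what would happen if that job never completed. A policy may idle, and it may know the whole chain $J$ together with all future arrival times and labels. The policies that we construct use none of these options.

\subsection{Tail Minimization}

We measure a policy by its \emph{tail constant} and by its \emph{tail-competitive ratio},
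\[
C(\pi)=\limsup_{t\to\infty}e^{\gamma t}\Pr(T^\pi>t),
\qquad
\calR(\pi)=\sup_{\pi'}\,\limsup_{t\to\infty}\frac{\Pr(T^\pi>t)}{\Pr(T^{\pi'}>t)}.
\]
In the terminology of \cite{BZ07}, $\pi$ is weakly tail-optimal if $\calR(\pi)<\infty$, and strongly tail-optimal if $\calR(\pi)=1$.

\begin{example}[M/M/1 queue]
Let arrivals be Poisson of rate $\rho<1$, and let sizes be known and exponential with mean one. Then $\gamma=1-\rho$ and $\Pr(W_0>t)=e^{-\gamma t}$, so FCFS has tail constant one.
\end{example}

\section{A Tail Measure for Markovian Input}\label{sec:tail}

Here we describe the input as seen by a job that finds a very large workload. The proofs are in Appendix~\ref{a:tail}.

\begin{lemma}[Tail of the workload]\label{lem:workload}
For every $j$ the limit $c_j=\lim_{t\to\infty}e^{\gamma t}\Pr(W_0>t,\,J_0=j)$ exists in $(0,\infty)$. The row vector $c$ satisfies $cP_\gamma=c$.
\end{lemma}

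Let $\calF_k$ be the $\sigma$-field generated by $J_{-k}$ and $(\xi_n)_{n>-k}$. Let $\sigma^n$ be the shift of the input that turns job $n$ into job $0$.

\begin{lemma}[Exponential martingale and tail measure]\label{lem:measure}
The sequence
\[
M_k=\frac{c_{J_{-k}}}{p_{J_{-k}}}\exp\{\gamma(X_{-k+1}+\dots+X_0)\},\qquad k\ge0,
\]
is a martingale for $(\calF_k)$. There is a finite measure $\Qr$ on input sequences with density $M_k$ on each $\calF_k$. Writing $\Qr[\Phi]$ for the integral of $\Phi$, it has the following properties.
\begin{enumerate}
\item[(a)] $\Qr(J_0=j)=c_j$, and the law of $(\xi_n)_{n\ge1}$ given $(\xi_n)_{n\le0}$ is the same as under $\Pr$.
\item[(b)] If $\Pr(\xi_0\in B)>0$, then $\Qr$-almost everywhere $\xi_n\in B$ for infinitely many $n<0$.
\item[(c)] For every $n\in\mathbb Z$ and every measurable $\Phi\ge0$,
\begin{equation}\label{eqn:shift}
\Qr[e^{\gamma Z_n}\,\Phi\circ\sigma^n]=\Qr[\Phi].
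\end{equation}
\end{enumerate}
\end{lemma}

The total mass of $\Qr$ is the tail constant of FCFS. Identity~\eqref{eqn:shift} takes the place of the explicit transforms that are available for Poisson arrivals.

\section{The Boost Policy for Markovian Input and Partially Known Sizes}\label{sec:boost}

Fix a label $l$, let $S\sim F_l$, and let $0<\theta\le\gamma$. By (A2) we may assume that $\E e^{\gamma S}<\infty$. For $y\in[0,\infty]$ put
\[
\alpha_\theta(y)=\E[e^{\theta S};\,S\le y],\qquad
\beta_\theta(y)=\E[e^{\theta\min(S,y)}]-1 .
\]
Let $h_\theta$ be the least concave majorant, on $[0,\beta_\theta(\infty)]$, of the points $(\beta_\theta(y),\alpha_\theta(y))$ with $y\in\bar\calK=\calK\cup\{\infty\}$. For $x>0$ let $w_\theta(x)$ be the left derivative of $h_\theta$ at $\beta_\theta(x)$. The \emph{boost} at age $x$ is
\begin{equation}\label{eqn:boost}
b(l,x)=\frac1\gamma\log w_\gamma(x).
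\end{equation}
For known sizes, and also for nonpreemptive service, the majorant is one line segment. In these two cases \eqref{eqn:boost} gives the boosts of \cite{YS24}, respectively
\[
\frac1\gamma\log\frac1{1-e^{-\gamma S}}
\qquad\text{and}\qquad
\frac1\gamma\log\frac{\E e^{\gamma S}}{\E e^{\gamma S}-1}.
\]

\begin{lemma}[Cost of a single job]\label{lem:job}
The function $b=b(l,\cdot)$ is finite, nonnegative, nonincreasing, left-continuous, and constant on each component of $(0,\infty)\setminus\calK$. Moreover:
\begin{enumerate}
\item[(a)] For every feasible $\tau$ and every $0<\theta\le\gamma$,
\[
\E e^{\theta\tau(S)}\ge\E\int_0^S\theta e^{\theta(\tau(x)+b(x))}\,dx .
\]
\item[(b)] Equality holds if $\theta=\gamma$ and $\tau(x)-x$ is finite and constant on every open interval on which $b$ is constant.
\item[(c)] If $B(v)$ is the length of $\{x\in(0,S):b(x)\ge v\}$, then $\E e^{\gamma B(v)}\le(1-e^{-\gamma v})^{-1}$ for $v>0$.
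\end{enumerate}
\end{lemma}

We think of job $n$ as made of \emph{pieces} $(n,x)$, $0<x<S_n$, and measure work by length. The \emph{due date} of a piece is
\[
d_n(x)=a_n-b(L_n,x)\le a_n .
\]
Pieces are totally ordered by the lexicographic order of $(d_n(x),n,x)$.

\begin{algorithm}[H]
\caption{The boost policy $\pi_\star$.}\label{alg:boost}
\textbf{Parameters:} the boost function \eqref{eqn:boost}\;
\While{some job is present}{
\eIf{a job that is present has an age outside $\calK$}
{serve that job\;}
{serve the available pieces in increasing order\;}
}
\end{algorithm}

Between two arrivals only finitely many jobs are present, and a piece is served when the available work before it is exhausted. This amounts to processor sharing when the due dates of several jobs increase continuously. Since $b$ is constant between preemption points, the order can call for a forbidden preemption only after a new arrival, and the first branch handles that case. The algorithm uses only the arrival times, labels and ages of the jobs present, so it is a policy in the sense of Definition~\ref{def:policy}.

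For $u\ge0$ define the \emph{crossing work}
\[
V(u)=\sum_{n\ge1}\int_0^{S_n}\one\{d_n(x)\le u\}\,dx .
\]

\begin{proposition}\label{prop:crossing}
$\E_je^{\gamma V(0)}<\infty$ for every $j$.
\end{proposition}

\begin{theorem}[Non-asymptotic lower bound]\label{thm:lower}
For every policy $\pi$ and every $0<\theta<\gamma$,
\[
\E e^{\theta T^\pi}\ge\E\int_0^{A_1}\theta e^{\theta(W_0+V(u)-u)}\,du-\theta\E A_1 .
\]
\end{theorem}

\begin{theorem}[Tail of the boost policy]\label{thm:upper}
Algorithm~\ref{alg:boost} satisfies $e^{\gamma t}\Pr(T^{\pi_\star}>t)\to C_\star$, where
\begin{equation}\label{eqn:cstar}
C_\star=\sum_jc_j\,\E_j\int_0^{A_1}\gamma e^{\gamma(V(u)-u)}\,du\in(0,\infty).
\end{equation}
\end{theorem}

\begin{corollary}[Optimal tail constant]\label{cor:optimal}
Every policy has $C(\pi)\ge C_\star=C(\pi_\star)$.
\end{corollary}

Lemma~\ref{lem:job} and Proposition~\ref{prop:crossing} are proved in Appendix~\ref{a:job}, and the other three statements in Appendix~\ref{a:boost}.

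\begin{remark}
Corollary~\ref{cor:optimal} applies to all the policies of Definition~\ref{def:policy}. Hence neither observing the modulating chain nor foreseeing arrivals improves the tail constant. For known sizes the boost does not depend on $\calK$, so preemption does not improve it either.
\end{remark}

\section{The Demotion Policy and the Optimal Tail-Competitive Ratio}\label{sec:deadline}

In this section sizes are known and $\calK=[0,\infty)$. Let $\bar s\in(0,\infty]$ be the essential supremum of $S_0$, let $Z^*=\sup_{n\ge1}Z_n$, and define
\begin{equation}\label{eqn:cdagger}
\kappa=\sum_jc_j\,\E_j\big[(1-e^{\gamma Z^*})^+\big],
\qquad
C_\dagger=\frac{\kappa}{1-e^{-\gamma\bar s}} .
\end{equation}

A scheduler that cares about one deadline $t$ can give up on a few large jobs in order to save all the others. The next policy does so for a sparse sequence of deadlines at once. Simultaneous arrivals are handled in the order of their indices.

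\begin{algorithm}[H]
\caption{The demotion policy.}\label{alg:demote}
\textbf{Parameters:} integers $0=m_0<m_1<\cdots$ and deadlines $t_1<t_2<\cdots$\;
\textbf{Service:} each job is regular or demoted; preemptively serve the oldest regular job, or the oldest demoted job if no regular job is present\;
\For{the $i$-th arrival of a busy period, where $m_{k-1}<i\le m_k$ (phase $k$)}{
\lIf{$i=m_{k-1}+1$}{make all jobs regular}
Add the new job as a regular job\;
\If{the remaining work of the regular jobs exceeds $t_k$}
{demote a largest regular job of age zero\;}
}
\end{algorithm}

\begin{theorem}[Single deadlines]\label{thm:deadline}
We have $C_\dagger>0$, and the following hold.
\begin{enumerate}
\item[(a)] $e^{\gamma t}\inf_\pi\Pr(T^\pi>t)\to C_\dagger$. The limit is attained by Algorithm~\ref{alg:demote} with the single phase $m_1=\infty$, $t_1=t$.
\item[(b)] Every sequence of deadlines tending to infinity has a subsequence $(t_k)$ such that, for suitable $(m_k)$, Algorithm~\ref{alg:demote} satisfies $e^{\gamma t_k}\Pr(T>t_k)\to C_\dagger$.
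\end{enumerate}
\end{theorem}

\begin{corollary}[Optimal tail-competitive ratio]\label{cor:ratio}
Every policy has $\calR(\pi)=C(\pi)/C_\dagger$, and
\[
\min_\pi\calR(\pi)=\calR(\pi_\star)=\frac{C_\star}{C_\dagger}>1 .
\]
In particular, no policy has $\calR(\pi)=1$.
\end{corollary}

The proofs are in Appendix~\ref{a:demote}.

\begin{remark}
\cite{YS24} call $\gamma$-Boost strongly tail-optimal because it minimizes the tail constant, and Corollary~\ref{cor:ratio} does not contradict their theorem. The two criteria agree against competitors for which $e^{\gamma t}\Pr(T>t)$ converges. For the competitor in Theorem~\ref{thm:deadline}(b) it does not converge, although that policy is online and work-conserving, and restarts in every busy period.
\end{remark}

\addtocounter{example}{-1}
\begin{example}[continued]
Here $Z^*$ is the difference of independent exponential variables with rates $\gamma$ and $\rho$, which gives $C_\dagger=(1-\rho)^2$. Given $A_1>u$, the crossing work $V(u)$ is compound Poisson, so with $b(s)=-\gamma^{-1}\log(1-e^{-\gamma s})$,
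\[
C_\star=\gamma\exp\big\{\rho\E[b(S)(e^{\gamma S}-1)]\big\}
=\gamma\exp\Big\{\sum_{k\ge1}\frac{\rho}{k(1+(k-1)\gamma)(1+k\gamma)}\Big\}.
\]
At $\rho=1/2$ the series equals $1/2$. Thus $C_\star=\sqrt e/2$, $C_\dagger=1/4$, and the best ratio is $2\sqrt e$. At every load the best ratio is at least $1/(1-\rho)$.
\end{example}

\begin{thebibliography}{}

\bibitem[Basrak and Segers, 2009]{BS09}
Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. {\em Stochastic Process. Appl.}, 119(4):1055--1080.

\bibitem[Boxma and Zwart, 2007]{BZ07}
Boxma, O. and Zwart, B. (2007). Tails in scheduling. {\em ACM SIGMETRICS Perform. Eval. Rev.}, 34(4):13--20.

\bibitem[Charlet and Van~Houdt, 2024]{CVH24}
Charlet, N. and Van~Houdt, B. (2024). Tail optimality and performance analysis of the Nudge*(M) scheduling algorithm. arXiv:2403.06588.

\bibitem[Charlet and Van~Houdt, 2026]{CVH26}
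Charlet, N. and Van~Houdt, B. (2026). $\gamma$-CounterBoost: Optimizing response time tails using job type information only. arXiv:2606.02311.

\bibitem[Goemans, 1997]{Goemans97}
Goemans, M.~X. (1997). Improved approximation algorithms for scheduling with release dates. In {\em Proc. 8th ACM-SIAM Symposium on Discrete Algorithms}, pages 591--598.

\bibitem[Goldie, 1991]{Goldie91}
Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.}, 1(1):126--166.

\bibitem[Grosof et~al., 2021]{Nudge21}
Grosof, I., Yang, K., Scully, Z., and Harchol-Balter, M. (2021). Nudge: Stochastically improving upon FCFS. {\em Proc. ACM Meas. Anal. Comput. Syst.}, 5(2).

\bibitem[Harlev et~al., 2025]{HYS25}
Harlev, A., Yu, G., and Scully, Z. (2025). A Gittins policy for optimizing tail latency. {\em Proc. ACM Meas. Anal. Comput. Syst.}, 9(2).

\bibitem[Iglehart, 1972]{Iglehart72}
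Iglehart, D.~L. (1972). Extreme values in the GI/G/1 queue. {\em Ann. Math. Statist.}, 43(2):627--635.

\bibitem[Kingman, 1961]{Kingman61}
Kingman, J. F.~C. (1961). A convexity property of positive matrices. {\em Quart. J. Math.}, 12:283--284.

\bibitem[Li et~al., 2026a]{Li26}
Li, Y., Chen, Y., Chen, J., Choukse, E., Qiu, H., Suh, G.~E., Fonseca, R., Scully, Z., and Gupta, U. (2026a). Beyond prediction: Tail-aware scheduling for LLM inference. arXiv:2606.18431.

\bibitem[Li et~al., 2026b]{LHS26}
Li, Z., Harchol-Balter, M., and Scheller-Wolf, A. (2026b). DynaSPLIT: Strong tail-optimal scheduling for the M/G/n with heavy-tailed job sizes. arXiv:2610.17329.

\bibitem[Miller, 1961]{Miller61}
Miller, H.~D. (1961). A convexity property in the theory of random variables defined on a finite Markov chain. {\em Ann. Math. Statist.}, 32:1260--1270.

\bibitem[Moore, 1968]{Moore68}
Moore, J.~M. (1968). An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. {\em Management Sci.}, 15(1):102--109.

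\bibitem[Moulos, 2020]{Moulos20}
Moulos, V. (2020). Finite-time analysis of round-robin Kullback-Leibler upper confidence bounds for optimal adaptive allocation with multiple plays and Markovian rewards. arXiv:2001.11201.

\bibitem[Stolyar and Ramanan, 2001]{SR01}
Stolyar, A.~L. and Ramanan, K. (2001). Largest weighted delay first scheduling: Large deviations and optimality. {\em Ann. Appl. Probab.}, 11(1):1--48.

\bibitem[Van~Houdt, 2022]{VH22}
Van~Houdt, B. (2022). On the stochastic and asymptotic improvement of First-Come First-Served and Nudge scheduling. arXiv:2206.10428.

\bibitem[Weber, 1992]{Weber92}
Weber, R. (1992). On the Gittins index for multiarmed bandits. {\em Ann. Appl. Probab.}, 2(4):1024--1033.

\bibitem[Wierman and Zwart, 2012]{WZ12}
Wierman, A. and Zwart, B. (2012). Is tail-optimal scheduling possible? {\em Oper. Res.}, 60(5):1249--1257.

\bibitem[Yu et~al., 2025]{YHAS25}
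Yu, G., Harlev, A., Adakroy, R., and Scully, Z. (2025). A tale of two traffics: Optimizing tail latency in the light-tailed M/G/k. {\em Proc. ACM Meas. Anal. Comput. Syst.}

\bibitem[Yu and Scully, 2024]{YS24}
Yu, G. and Scully, Z. (2024). Strongly tail-optimal scheduling in the light-tailed M/G/1. {\em Proc. ACM Meas. Anal. Comput. Syst.}, 8(2), Article 27.

\end{thebibliography}

\appendix

\section{Properties of the Tail Measure}\label{a:tail}

Below, $K$ denotes a finite constant that depends only on the input law and may change from line to line. We use the Perron--Frobenius fact that decreasing some entries of a nonnegative irreducible matrix, while keeping them nonnegative, strictly decreases its spectral radius.

The function $\log r$ is convex \citep{Kingman61}, vanishes at $0$ and $\gamma$, and has right derivative $\E X_0<0$ at $0$. Hence $\eta=r(\gamma/2)<1$, and
\begin{equation}\label{eqn:geometric}
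\E_je^{\gamma Z_n/2}\le K\eta^n\qquad\text{for all }j\text{ and }n\ge0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:workload}]
We use Theorem 5.2 of \cite{Goldie91}, which in logarithmic form reads as follows. Let $W,Z,R$ be real random variables, with $(Z,R)$ independent of $W$, such that $\max(W+Z,R)$ has the law of $W$. If $Z$ is non-arithmetic, $\E e^{\gamma Z}=1$, $\E[Z^+e^{\gamma Z}]<\infty$ and $\E e^{\gamma R}<\infty$, then $e^{\gamma t}\Pr(W>t)$ has a limit in $(0,\infty)$.

Fix $j$, and let $N$ be the first $n\ge1$ with $J_n=j$. By \eqref{eqn:lindley},
\[
W_N=\max(W_0+Z_N,R),\qquad R=\max_{1\le k\le N}(S_k+Z_N-Z_k).
\]
Given $J_0=j$, the pair $(Z_N,R)$ is independent of $W_0$, and $W_N$ has the law of $W_0$.

Let $P'_\theta$ be $P_\theta$ with column $j$ set to zero. Then $\E_ie^{\theta Z_N}=\sum_{k\ge0}((P'_\theta)^kP_\theta)(i,j)$. The spectral radius of $P'_\gamma$ is less than one, so by (A2) and continuity this sum is finite for some $\theta>\gamma$. A positive vector $v$ with $P_\gamma v=v$ satisfies $v=P'_\gamma v+P_\gamma(\cdot,j)v_j$. Therefore $\E_ie^{\gamma Z_N}=v_i/v_j$, which equals one for $i=j$. The Markov property at times $k$ and $k-1$ now gives
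\[
\E_je^{\gamma R}\le\sum_{k\ge1}\E_j[e^{\gamma(S_k+Z_N-Z_k)};\,N\ge k]\le K\E_jN<\infty .
\]
So Goldie's theorem applies and $c_j\in(0,\infty)$. In particular,
\begin{equation}\label{eqn:lundberg}
\Pr(W_0>t)\le Ke^{-\gamma t}\qquad\text{for all }t\in\mathbb R .
\end{equation}
Finally, \eqref{eqn:lindley} and (A2) give $\Pr(W_1>t,J_1=j)=\Pr(W_0>t-X_1,J_1=j)+O(e^{-\gamma't})$. Multiply by $e^{\gamma t}$ and condition on $(J_0,\xi_1)$. Dominated convergence, justified by \eqref{eqn:lundberg}, yields $c_j=\sum_ic_iP_\gamma(i,j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
For an $\calF_k$-measurable $\Phi\ge0$,
\begin{equation}\label{eqn:Q}
\E[M_k\Phi]=\sum_jc_j\,\E[e^{\gamma(X_{-k+1}+\dots+X_0)}\Phi\mid J_{-k}=j].
\end{equation}
By the Markov property, $\E[M_{k+1}\Phi]$ is the same expression with $cP_\gamma$ in place of $c$. Since $cP_\gamma=c$, the sequence is a martingale, and Kolmogorov's extension theorem provides $\Qr$. Part (a) follows from \eqref{eqn:Q}, because the densities do not involve $(\xi_n)_{n\ge1}$.

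Under the normalized measure, $(J_{-k})_{k\ge0}$ is a Markov chain that moves from $j$ to $i$ with probability $c_iP_\gamma(i,j)/c_j$. This chain is irreducible. Given the chain, the triples $(A_n,L_n,S_n)$, $n\le0$, are independent. The law of each depends only on $(J_{n-1},J_n)$, and is equivalent to the corresponding law under $\Pr$. This proves (b).

For (c) it suffices to take $n=1$, since the other cases follow by iteration and inversion. If $\Phi$ is $\calF_k$-measurable with $k\ge1$, then $e^{\gamma X_1}\Phi\circ\sigma$ is $\calF_{k-1}$-measurable. By stationarity, \eqref{eqn:Q} at level $k-1$ for this function equals \eqref{eqn:Q} at level $k$ for $\Phi$. A monotone class argument completes the proof.
\end{proof}

The next lemma converts tail probabilities into integrals with respect to $\Qr$. It uses Proposition~\ref{prop:crossing}, whose proof does not depend on it.

\begin{lemma}\label{lem:transfer}
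Let $E\in\calF_k$, let $Y$ be $\calF_k$-measurable and finite, and let $T\le W_0+V(0)$ be a function of the input. Suppose that, for almost every fixed value of $(J_{-k},(\xi_n)_{n>-k})$ in $E$, we have $T-W_0\to Y$ as $W_{-k}\to\infty$, uniformly in the rest of the input. Then
\[
e^{\gamma t}\Pr(T>t,\,E)\to\Qr[e^{\gamma Y};\,E].
\]
In particular, $e^{\gamma t}\Pr(W_0>t,\,E)\to\Qr(E)$.
\end{lemma}

\begin{proof}
Let $U=S_{-k+1}+\dots+S_0+V(0)$, so that $T\le W_{-k}+U$. Once $W_{-k}>-a_{-k}$ we have $W_0=W_{-k}+X_{-k+1}+\dots+X_0$. Given $\calF_k$, the tail of $W_{-k}$ is asymptotic to $(c_{J_{-k}}/p_{J_{-k}})e^{-\gamma t}$. Hence $e^{\gamma t}\Pr(T>t\mid\calF_k)\to M_ke^{\gamma Y}$ on $E$. By \eqref{eqn:lundberg} the left side is at most $Ke^{\gamma U}$. This bound is integrable by (A2), Proposition~\ref{prop:crossing} and the Markov property.
\end{proof}

\section{Properties of the Boost Function}\label{a:job}

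\begin{proof}[Proof of Lemma~\ref{lem:job}]
We first fix $\theta$ and drop it from the notation. Let $s^*\le\infty$ be the supremum of the support of $S$. We have $d\beta(x)=\theta e^{\theta x}\Pr(S>x)\,dx$, so $\beta$ is continuous, strictly increasing up to $s^*$, and constant afterwards. The function $\alpha$ is nondecreasing and right-continuous. Therefore the set
\[
\Gamma=\{(\beta(y),v):y\in\bar\calK,\ 0\le v\le\alpha(y)\}
\]
is compact, and the graph of $h$ is the upper boundary of its convex hull. It follows that $h$ is continuous, $h(0)=0$ and $h(\beta(\infty))=\alpha(\infty)$. Extreme points of the hull lie in $\Gamma$, so $h$ is affine near every interior point at which its graph is outside $\Gamma$.

Consequently $w$ is finite, nonincreasing, left-continuous, and constant on each component of $(0,\infty)\setminus\calK$. Moreover $\alpha\le1+\beta$, with equality at $\infty$. Hence
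\begin{equation}\label{eqn:line}
h(z)\le1+z,\qquad\text{with equality at }z=\beta(\infty),
\end{equation}
which forces $w\ge1$. This proves the first assertion.

Let $\tau$ be feasible and $D(x)=e^{\theta(\tau(x)-x)}$. For the inequality we may assume that $D$ is finite, by truncation and monotone convergence. Then $D(x)=\nu([0,x))$ for a measure $\nu$ carried by $\calK$. Since $\int_y^\infty w\,d\beta=\alpha(\infty)-h(\beta(y))$, Tonelli's theorem gives $\int D\,d\alpha=\int Dw\,d\beta+\int(h\circ\beta-\alpha)\,d\nu$. In other words,
\begin{equation}\label{eqn:slack}
\E e^{\theta\tau(S)}=\E\int_0^S\theta e^{\theta\tau(x)}w_\theta(x)\,dx+\int_\calK\big(h(\beta(y))-\alpha(y)\big)\,\nu(dy).
\end{equation}
The last integrand is nonnegative. If it is positive at $y$, then $0<y<s^*$ and the graph of $h$ at $\beta(y)$ is outside $\Gamma$. So $w$ is constant near $y$. Under the hypothesis of (b), $D$ is then constant near $y$ as well, and the last integral vanishes. This proves (b).

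For (a) it remains to show that $w_\theta\ge w_\gamma$ on $(0,s^*)$, because $w_\gamma=e^{\gamma b}\ge e^{\theta b}$. For $0<x<s^*$,
\begin{equation}\label{eqn:minmax}
w_\theta(x)=\inf_{y\in\calK,\,y<x}\ \sup_{z\in\bar\calK,\,z\ge x}\ \frac{\alpha_\theta(z)-\alpha_\theta(y)}{\beta_\theta(z)-\beta_\theta(y)} .
\end{equation}
Indeed, the supporting line of slope $w_\theta(x)$ passes through one of the given points with $z\ge x$, and a supporting line of any larger slope passes through one with $y<x$.

Fix such $y$ and $z$. Put $g(\theta)=\E[e^{\theta(S-y)}\one\{S\le z\}\mid S>y]$ and $q=\Pr(S>z\mid S>y)$. The quotient in \eqref{eqn:minmax} either vanishes for all $\theta$, or has reciprocal
\[
1+\frac{qe^{\theta(z-y)}}{g(\theta)}-\frac1{g(\theta)},
\]
where the middle term is absent if $z=\infty$. The function $g(\theta)$ is nondecreasing, and $e^{-\theta(z-y)}g(\theta)$ is nonincreasing. So the quotient is nonincreasing in $\theta$, and (a) follows.

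For (c), let $x_v=\sup\{x>0:b(x)\ge v\}$, with $\sup\emptyset=0$. Then $\E e^{\gamma B(v)}=1+z$, where $z=\beta_\gamma(x_v)$. By \eqref{eqn:line},
\[
e^{\gamma v}z\le\int_0^{x_v}w_\gamma\,d\beta_\gamma=h_\gamma(z)\le1+z,
\]
which rearranges to $1+z\le(1-e^{-\gamma v})^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Let $Y=\sum_{n\ge0}e^{-\gamma a_n}$. The matrix $\E_i[e^{-\gamma A_1};J_1=j]$ has spectral radius less than one, so $y=\max_j\E_jY$ is finite. Expanding $Y^k$ over ordered indices and using the Markov property gives $\E_jY^k\le k!\,y^k$. Choose $v$ so large that $2e^{-\gamma v}y\le1/2$. Then $\E_j\exp(2e^{-\gamma v}Y)\le2$ for all $j$.

Let $N$ be the first $n$ with $a_n>v$. Given the chain, the arrival times and the labels, the sizes are independent. We bound the contribution to $V(0)$ of a job $n<N$ by $S_n$. For $n\ge N$ we use Lemma~\ref{lem:job}(c) at level $a_n$, together with $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$. The strong Markov property at $N$ yields
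\[
\E_je^{\gamma V(0)}\le\E_j\Big[e^{\gamma(S_1+\dots+S_{N-1})}\exp\big(2e^{-\gamma v}\,Y\circ\sigma^N\big)\Big]\le2\E_je^{\gamma(S_1+\dots+S_{N-1})}.
\]
The last expectation is at most
\[
\sum_{k\ge0}\E_j[e^{\gamma(S_1+\dots+S_k)};\,a_k\le v]\le e^{(\gamma+1)v}\sum_{k\ge0}\E_je^{\gamma Z_k-a_k}.
\]
The matrix $\E_i[e^{\gamma X_1-A_1};J_1=j]$ is obtained by decreasing some entries of $P_\gamma$. Its spectral radius is therefore less than one, and the series converges.
\end{proof}

Since $V(u)\le S_1+\dots+S_n+V(0)\circ\sigma^n$ for $u\le a_n$, the crossing work is finite for all $u$, almost everywhere under both $\Pr$ and $\Qr$.

\section{Analysis of Algorithm~\ref{alg:boost}}\label{a:boost}

Both bounds come from one calculation. Lemma~\ref{lem:job} replaces the cost of a job by the cost of its pieces, and we regroup the pieces by due date. Under $\Pr$ this gives an inequality for every policy. Under $\Qr$ it gives an identity for the boost policy.

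\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $T^\pi$ is finite almost surely. For $n,m\in\mathbb Z$ let
\begin{equation}\label{eqn:phi}
H_n(u)=\int_0^{S_n}\theta e^{\theta\tau_n(x)}\one\{d_n(x)\le u\}\,dx,
\qquad
\Phi_{n,m}=\int_{a_m}^{a_{m+1}}\theta e^{-\theta u}H_n(u)\,du .
\end{equation}
Given the randomization and all input variables other than $S_0$, the size $S_0$ has law $F_{L_0}$. So Definition~\ref{def:policy}(ii) and Lemma~\ref{lem:job}(a) give
\[
\E e^{\theta T^\pi}\ge\E\int_0^{S_0}\theta e^{\theta(\tau_0(x)-d_0(x))}\,dx=\E\sum_m\Phi_{0,m}=\E\sum_n\Phi_{n,0}.
\]
The first equality uses $e^{-\theta d}=\int_d^\infty\theta e^{-\theta u}du$. The second holds because, by stationarity, $\Phi_{n,0}$ has the law of $\Phi_{0,-n}$.

Fix $u\in[0,A_1)$. By \eqref{eqn:lindley}, under any schedule the jobs $n\le0$ have at least $(W_0-u)^+$ units of work left at time $u$. All of this work has due date at most $u$. The crossing work $V(u)$ also has due date at most $u$, and has not yet arrived. Since all this work is done after time $u$ at rate at most one,
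\[
\sum_nH_n(u)\ge\int_u^{u+(W_0-u)^++V(u)}\theta e^{\theta s}\,ds\ge e^{\theta(W_0+V(u))}-e^{\theta u}.
\]
Multiply by $\theta e^{-\theta u}$, integrate over $[0,A_1)$, and take expectations.
\end{proof}

\subsection{The tail of the boost policy}

For $0<x\le S_n$, let $I_n(x)$ be the set of pieces that precede $(n,x')$ for some $x'<x$. Define
\[
G_n(x)=\big(\text{work of jobs }m\ge1\text{ in }I_n(x)\big)-\big(\text{work of jobs }m\le0\text{ outside }I_n(x)\big).
\]
By Lemma~\ref{lem:measure}(b), $\Qr$-almost everywhere $a_n\to-\infty$ as $n\to-\infty$, and $\sum_{n\le0}S_n=\infty$. The same holds under $\Pr$. In particular, only finitely many jobs $m\le0$ have due dates above a given level, so $G_n(x)$ is finite.

\begin{lemma}\label{lem:limit}
$e^{\gamma t}\Pr(T^{\pi_\star}>t)\to\Qr[e^{\gamma G_0(S_0)}]<\infty$.
\end{lemma}

\begin{proof}
Write $T=T^{\pi_\star}$ and $I=I_0(S_0)$. The set $I$ is an initial segment of the order. It contains all of job $0$ and every piece with due date less than $d_0(S_0)$, and its due dates are at most $d_0(S_0)\le0$. An uninterruptible stretch of a job lies either inside $I$ or outside it. The algorithm never starts work outside $I$ while work in $I$ is available. So during $[0,T]$ the server works only on jobs $n\le0$ or on $I$, and
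\[
T\le W_0+V(0).
\]

For $k\ge1$ let $E_k=\{a_{-k}<d_0(S_0)\}\in\calF_k$. On $E_k$ all jobs $n\le-k$ lie in $I$, so $G_0(S_0)\one_{E_k}$ is $\calF_k$-measurable. Suppose that $E_k$ holds and $W_{-k}>-a_{-k}$. Then work in $I$ is available throughout $[a_{-k},T)$: before time $0$ it comes from the jobs $n\le-k$, and afterwards from job $0$. Hence the server works only on $I$ during this interval, and
\[
T=W_0+G_0(S_0)-\big(\text{work in }I\text{ that is unfinished at time }T\big).
\]
A piece of $I$ can be unfinished at time $T$ only if it arrives after the start of a final uninterruptible stretch of job $0$, or no earlier than $T$. Thus it belongs to a job $n\ge1$ with $a_n\ge T-S_0$. In particular $T\ge a_{-k}+W_{-k}$. The unfinished work is therefore bounded by a tail of the convergent series $V(0)$, and this bound tends to zero as $W_{-k}\to\infty$.

Lemma~\ref{lem:transfer}, applied to $T$ on $E_k$ and to $W_0+V(0)$ on $E_k^c$, now gives
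\[
e^{\gamma t}\Pr(T>t,E_k)\to\Qr[e^{\gamma G_0(S_0)};E_k],
\qquad
\limsup_{t\to\infty}e^{\gamma t}\Pr(T>t,E_k^c)\le\Qr[e^{\gamma V(0)};E_k^c].
\]
The events $E_k$ increase to a set of full $\Qr$-measure. Also $G_0(S_0)\le V(0)$, and $\Qr[e^{\gamma V(0)}]<\infty$ by Proposition~\ref{prop:crossing}. Letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:transport}
We have
\begin{equation}\label{eqn:transport}
\Qr\Big[\int_0^{S_0}\gamma e^{\gamma(G_0(x)-d_0(x))}\,dx\Big]=\Qr\Big[\int_0^{A_1}\gamma e^{\gamma(V(u)-u)}\,du\Big].
\end{equation}
The identity also holds when $d$, $G$ and $V$ are defined from a constant nonnegative boost.
\end{lemma}

\begin{proof}
Define $H_n$ and $\Phi_{n,m}$ by \eqref{eqn:phi}, with $\theta=\gamma$ and $G_n$ in place of $\tau_n$. From the definitions,
\begin{equation}\label{eqn:covariance}
G_0(x)\circ\sigma^n=G_n(x)-Z_n-a_n,\qquad d_0(x)\circ\sigma^n=d_n(x)-a_n .
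\end{equation}
Hence $\Phi_{n,0}=e^{\gamma Z_n}\,\Phi_{0,-n}\circ\sigma^n$. By \eqref{eqn:shift}, the left side of \eqref{eqn:transport} equals
\[
\sum_m\Qr[\Phi_{0,m}]=\sum_n\Qr[\Phi_{n,0}]=\Qr\Big[\int_0^{A_1}\gamma e^{-\gamma u}\sum_nH_n(u)\,du\Big].
\]
Fix $u\ge0$. The pieces with due date at most $u$ form an initial segment of the order. It consists of all jobs $n\le0$, whose total work is infinite, and of $V(u)$ further units. For all but countably many pieces of this segment, $V(u)-G_n(x)$ is the amount of work in the segment that comes after $(n,x)$. The order is total and single pieces carry no work, so $G$ maps the work in the segment to Lebesgue measure on $(-\infty,V(u)]$. Therefore
\[
\sum_nH_n(u)=\int_{-\infty}^{V(u)}\gamma e^{\gamma s}\,ds=e^{\gamma V(u)} .
\]
The argument is unchanged for a constant boost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eqn:shift} and \eqref{eqn:covariance}, $\Qr[e^{\gamma G_0(S_0)}]=\Qr[e^{\gamma(G_1(S_1)-a_1)}]$. Condition on all input variables other than $S_1$. By Lemma~\ref{lem:measure}(a), the size $S_1$ then has law $F_{L_1}$.

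The quantity $G_1(x)-x$ counts only work of jobs other than job $1$. It is defined for all $x>0$ without reference to $S_1$. It is finite, nondecreasing and left-continuous, and it is constant on every open interval on which $b(L_1,\cdot)$ is constant. So Lemma~\ref{lem:job}(b) applies to $\tau=G_1-a_1$, and
\[
\Qr[e^{\gamma G_0(S_0)}]
=\Qr\Big[\int_0^{S_1}\gamma e^{\gamma(G_1(x)-d_1(x))}dx\Big]
=\Qr\Big[\int_0^{S_0}\gamma e^{\gamma(G_0(x)-d_0(x))}dx\Big],
\]
where the second step uses \eqref{eqn:shift} again. By Lemmas~\ref{lem:transport} and~\ref{lem:measure}(a), this equals $C_\star$, which is positive because $\E A_1>0$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Integrating the tails, as $\theta\uparrow\gamma$ we have
\[
\limsup\,(\gamma-\theta)\E e^{\theta T^\pi}\le\gamma C(\pi),
\qquad
(\gamma-\theta)\E[e^{\theta W_0};J_0=j]\to\gamma c_j .
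\]
Given $J_0$, the workload $W_0$ is independent of $(A_1,V)$. So Theorem~\ref{thm:lower} reads
\[
\E e^{\theta T^\pi}\ge\sum_j\E[e^{\theta W_0};J_0=j]\ \E_j\int_0^{A_1}\theta e^{\theta(V(u)-u)}du-\theta\E A_1 .
\]
Multiply by $\gamma-\theta$ and apply Fatou's lemma to obtain $\gamma C(\pi)\ge\gamma C_\star$.
\end{proof}

\section{Analysis of Algorithm~\ref{alg:demote}}\label{a:demote}

If jobs are marked in a stationary way, then the probability that job $0$ is marked equals the expected fraction of marked jobs in its busy period. We may therefore compare probabilities by comparing counts within each busy period. The \emph{peak} of a busy period is the largest $W_n$ among its jobs. Let $q(t)$ be the probability that job $0$ is the last job $n$ of its busy period with $W_n>t$. A busy period has one such job if its peak exceeds $t$, and none otherwise.

\begin{lemma}\label{lem:peak}
We have $\kappa>0$ and $e^{\gamma t}q(t)\to\kappa$. Consequently, for $0<s\le\infty$,
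\begin{equation}\label{eqn:peaks}
e^{\gamma t}\sum_{i\ge0}q(t+is)\to\frac\kappa{1-e^{-\gamma s}},
\end{equation}
where for $s=\infty$ the sum has only the term $q(t)$.
\end{lemma}

\begin{proof}
By Markov's inequality, \eqref{eqn:geometric} and \eqref{eqn:lundberg},
\begin{equation}\label{eqn:cluster}
\sum_{i>\ell}\Pr(W_0>t,\,W_0+Z_i>t)\le\E[e^{\gamma(W_0-t)/2};W_0>t]\sum_{i>\ell}K\eta^i\le K\eta^\ell e^{-\gamma t}.
\end{equation}
A later job $i$ in the busy period of job $0$ has $W_i=W_0+Z_i$. So the event $\{t<W_0\le t-Z^*\}$ is contained in the event defining $q(t)$. By Lemma~\ref{lem:transfer} with $k=0$, applied to $W_0$ and to $W_0+\min(Z^*,0)$, its probability is $(\kappa+o(1))e^{-\gamma t}$.

On the difference of the two events, $W_0>t$ and $W_0+Z_i>t$ for some job $i$ in a later busy period. If $i>\ell$, then \eqref{eqn:cluster} applies. If $i\le\ell$, then $a_\ell\ge W_0>t$, and $\Pr(W_0>t,a_\ell>t)=o(e^{-\gamma t})$ by the Markov property. Letting $\ell\to\infty$ gives the limit of $e^{\gamma t}q(t)$. Then \eqref{eqn:peaks} follows from \eqref{eqn:lundberg} and dominated convergence.

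Finally, $Z_n\to-\infty$, so $(Z_n)_{n\ge0}$ attains its maximum for a last time. By stationarity $\Pr(Z^*<0)>0$, and hence $\kappa>0$.
\end{proof}

\begin{lemma}\label{lem:late}
Every policy satisfies $\Pr(T^\pi>t)\ge\sum_{i\ge0}q(t+i\bar s)$ for all $t>0$.
\end{lemma}

\begin{proof}
Consider a busy period that starts with job $m$ and has its peak at job $n$. The jobs $m,\dots,n$ have total size $W_n+a_n-a_m$. Those with response time at most $t$ are served within $[a_m,a_n+t]$. So the others have total size at least $W_n-t$, and their number is at least $\sum_{i\ge0}\one\{W_n>t+i\bar s\}$.
\end{proof}

For the upper bound fix a phase $k$, and write $t=t_k$ and $m=m_{k-1}$. Fix also $0<s<\bar s$ and integers $\ell'>\ell\ge1$. Call arrival $n$ \emph{typical} if:
\begin{enumerate}
\item[(T1)] no job $n'<n-\ell$ of the same busy period has $W_{n'}>t$;
\item[(T2)] at least $\ell+1$ of the jobs $n-\ell',\dots,n-\ell-1$ have size at least $s$;
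\item[(T3)] $\sum_{i=n-\ell'-m}^nS_i\le t$.
\end{enumerate}
Let $B_1$ be the event that the first $m$ jobs of the busy period of job $0$, or all of its jobs if there are fewer, have total size greater than $t$. Let $B_2$ be the event that this busy period has more than $m_k$ jobs.

\begin{lemma}\label{lem:four}
Under Algorithm~\ref{alg:demote},
\begin{equation}\label{eqn:four}
\Pr(T>t)\le\sum_{i\ge0}q(t+is)+\Pr(W_0>t,\ 0\text{ is not typical})+\Pr(B_1)+\Pr(B_2).
\end{equation}
\end{lemma}

\begin{proof}
Consider a busy period in which neither $B_1$ nor $B_2$ occurs. We claim that every job with response time greater than $t$ is demoted in phase $k$. While one of the first $m$ jobs is unfinished and has not been demoted in phase $k$, the server works only on the first $m$ jobs. Such a job therefore finishes within time $t$. Next, the regular work is at most $t$ just before the first job of phase $k$ is added. It is also at most $t$ after each arrival of that phase has been handled, since a demoted job is at least as large as the new job. So a job of phase $k$ that stays regular finishes within time $t$. This proves the claim.

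It remains to count the demotions of phase $k$. Each arrival $n$ causes at most one, and only if $W_n>t$. The demotions at arrivals that are not typical thus contribute at most the second term of \eqref{eqn:four}.

Suppose that the $(i+1)$-th demotion of phase $k$ occurs at a typical arrival $n$, and put $n_0=n-\ell'-1$. Just before this demotion the regular work exceeds $t$. By (T3), some regular job $n_1<n-\ell'-m$ is then unfinished. Since $n_1\le n_0-m$, job $n_0$ belongs to the same busy period and is not among its first $m$ jobs. Hence $n_0$ is in phase $k$, and job $n_1$ has been regular ever since arrival $n_0$. Since that arrival, the server has served neither a demoted job nor a job later than $n_0$.

By (T1), the $i$ earlier demotions of the phase occurred at arrivals in $[n-\ell,n-1]$, so $i\le\ell$. By (T2), at each of them some regular job of age zero had size at least $s$. So the $i$ demoted jobs have size at least $s$, and they are still unserved. Therefore $W_n>t+is$.

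Taking $n$ to be the last typical arrival that causes a demotion in phase $k$, we see that there are at most $\sum_{i\ge0}\one\{\text{peak}>t+is\}$ such arrivals in the busy period. This gives the first term of \eqref{eqn:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deadline}]
Lemmas~\ref{lem:peak} and~\ref{lem:late} give $C_\dagger>0$ and the lower bounds in (a) and (b).

The first three terms of \eqref{eqn:four} depend on the parameters of the algorithm only through $m$ and $t$. Fix $m$ and $\epsilon>0$, and let $t\to\infty$. By \eqref{eqn:peaks} we can choose $s<\bar s$ so that the first term is eventually at most $(C_\dagger+\epsilon)e^{-\gamma t}$.

For the second term we treat the three conditions separately. By stationarity and \eqref{eqn:cluster}, the failure of (T1) contributes at most $K\eta^\ell e^{-\gamma t}$. Choose $\ell$ with $K\eta^\ell\le\epsilon$. By Lemma~\ref{lem:transfer},
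\[
e^{\gamma t}\Pr(W_0>t,\ \text{(T2) fails})\to\Qr(\text{(T2) fails}).
\]
Since $\Pr(S_0\ge s)>0$, Lemma~\ref{lem:measure}(b) lets us choose $\ell'$ so that this limit is less than $\epsilon$. For every $y$, the same lemma on limits gives
\[
\limsup_{t\to\infty}e^{\gamma t}\Pr(W_0>t,\ \text{(T3) fails})\le\Qr(S_{-\ell'-m}+\dots+S_0>y),
\]
so this upper limit is zero.

If the busy period of job $0$ starts with job $-i$, then $S_{-i}+X_{-i+1}+\dots+X_0>0$. By \eqref{eqn:geometric} this has probability at most $K\eta^i$. By (A2), any $m$ consecutive jobs have total size greater than $t$ with probability at most $K^me^{-\gamma't}$. Hence
\[
\Pr(B_1)\le\sum_{i\ge0}\min(K\eta^i,\,K^me^{-\gamma't})=O(te^{-\gamma't})=o(e^{-\gamma t}).
\]

Thus, for every $m$ and $\epsilon$, the first three terms of \eqref{eqn:four} sum to at most $(C_\dagger+4\epsilon)e^{-\gamma t}$ for all large $t$. With a single phase we have $m=0$ and $B_2=\emptyset$, which proves (a).

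For (b) we choose the parameters recursively. Given $m_{k-1}$, take a later member $t_k>t_{k-1}$ of the given sequence, so large that the last bound holds with $\epsilon=1/k$. Then take $m_k>m_{k-1}$ so large that $\Pr(B_2)\le e^{-\gamma t_k}/k$, which is possible because busy periods are finite. The resulting policy has $e^{\gamma t_k}\Pr(T>t_k)\le C_\dagger+5/k$ for every $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Theorem~\ref{thm:deadline}(a) gives $\calR(\pi)\le C(\pi)/C_\dagger$. For the reverse inequality, apply Theorem~\ref{thm:deadline}(b) to a sequence along which $e^{\gamma t}\Pr(T^\pi>t)\to C(\pi)$. Corollary~\ref{cor:optimal} then identifies the minimum of $\calR$.

It remains to prove that $C_\star>C_\dagger$. Every boost is at least the constant $b_0\ge0$ defined by $e^{\gamma b_0}=(1-e^{-\gamma\bar s})^{-1}$. Replacing the boosts by $b_0$ can only decrease $V$. For a constant boost the order is FCFS, so $G_0(x)=x-S_0$. Lemma~\ref{lem:transport} and then \eqref{eqn:shift} give
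\[
C_\star\ge e^{\gamma b_0}\Qr[1-e^{-\gamma S_0}]=e^{\gamma b_0}\Qr[1-e^{-\gamma A_1}],
\]
where we used $\Qr[e^{-\gamma S_0}]=\Qr[e^{\gamma X_1}e^{-\gamma S_1}]$. Since $Z^*\ge S_1-A_1>-A_1$, we have $(1-e^{\gamma Z^*})^+\le1-e^{-\gamma A_1}$. The inequality is strict on $\{A_1>0\}$, which has positive $\Qr$-measure. Therefore $C_\star>e^{\gamma b_0}\kappa=C_\dagger$.
\end{proof}

\end{document}
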